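\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}
\usepackage[a4paper,left=2cm,top=3cm,right=2cm,bottom=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{prop}[example]{Proposition}
\newtheorem{thm}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{cor}[example]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathscr C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathrm g}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

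\title{The Molino sheaf beyond infinitesimal polarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular Riemannian foliations, Molino sheaf, strong Molino conjecture, Killing foliations}
\subjclass[2020]{Primary 53C12; Secondary 57R30, 53C40}

\begin{document}

\begin{abstract}
For an arbitrary complete singular Riemannian foliation, we prove that every section of the Molino sheaf has a unique horizontal representative, and that this field is locally Lipschitz with foliated flow. The regularity is optimal: differentiability fails at every point whose infinitesimal foliation is not closed. At such points we obtain smooth, non-horizontal representatives from a homological condition on the leaf closures alone. This proves the strong Molino conjecture when the closures of the infinitesimal foliations are homogeneous, polar, or built from these by products and Clifford compositions. It also proves it on simply connected manifolds when the foliation by leaf closures is infinitesimally polar or orbit-like.
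\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The leaf closures of a complete regular Riemannian foliation $\F$ are the orbits of a locally constant sheaf $\C_\F$ of transverse Killing fields. When $\F$ is singular, P.~Molino extended this sheaf continuously from the regular locus to the whole manifold \cite[Lemma~6.5]{molino}, and conjectured that its sections have smooth representatives \cite[p.~215]{molino}. This is the \emph{strong Molino conjecture}; see \cite[Section~9.4]{survey}. M.~Alexandrino and M.~Radeschi proved its best known consequence, that the leaf closures form a singular Riemannian foliation $\overline\F$ \cite{closure}.

F.~Caramello proved the strong conjecture for orbit-like foliations \cite[Theorem~3.4]{caramello}, using \cite{flows} and G.~Schwarz's lifting theorem \cite{schwarz}. Recently, Caramello and L.~Ribeiro dos Santos proved it for infinitesimally polar foliations \cite[Theorem~A]{source}, building on \cite{alexlytchak}. In that class they obtain more: each section has a unique smooth \emph{horizontal} representative. In both classes every infinitesimal foliation $\F_x$ is closed, and both proofs work on the resulting local quotients.

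Here we allow $\F_x$ to be non-closed. Our first result removes the polarity hypothesis from the statement on horizontal representatives and determines the regularity that survives.

\begin{thmx}[Theorems~\ref{thm lipschitz} and~\ref{thm optimal}]\label{A}
Let $(M,\F,\g)$ be a complete singular Riemannian foliation. Every local section $s$ of $\C_\F$ has a unique continuous horizontal representative $X_s$. Moreover:
\begin{enumerate}[(i)]
\item The field $X_s$ is locally Lipschitz. Its local flow is foliated and preserves every leaf closure, and its restriction to each stratum is a smooth transverse Killing field.
\item If $\F_x$ is not closed, then some $X_s$ is not differentiable at $x$.
\end{enumerate}
\end{thmx}

Thus the strong Molino conjecture holds, with no further hypothesis, for Lipschitz vector fields. By (ii), a proof of the smooth statement must give up horizontality. We look for smooth representatives among the linear isometries of the slice. Say that a closed infinitesimal foliation \emph{has enough isometries} if the first real homology of a generic leaf is spanned by orbits of loops of leaf-preserving linear isometries (Definition~\ref{def enough}).

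\begin{thmx}[Theorem~\ref{thm smooth} and Proposition~\ref{prop classes}]\label{B}
Let $(M,\F,\g)$ be a complete singular Riemannian foliation. Its Molino sheaf is smooth at $x\in M$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\F_x$ is closed;
\item the closure $\overline{\F_x}$ has enough isometries;
\item the structural Lie algebra of $\F$ is Abelian, and the infinitesimal foliation $(\overline\F)_x$ of $\overline\F$ has enough isometries.
\end{enumerate}
Closed infinitesimal foliations that are homogeneous or polar have enough isometries, and this property is preserved by products and by Clifford compositions.
\end{thmx}

Item (i) already covers the two classes above. Items (ii) and (iii) treat non-closed $\F_x$, and assume nothing about how the leaves lie inside their closures. They rest on a rigidity statement: \emph{every} linear Killing field tangent to the leaf closures of an infinitesimal foliation is foliated and belongs to its Molino sheaf (Proposition~\ref{prop rigidity}).

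\begin{corx}[Corollaries~\ref{cor global} and~\ref{cor low}]
Let $(M,\F,\g)$ be a complete singular Riemannian foliation.
\begin{enumerate}[(i)]
\item If $M$ is simply connected and $\overline\F$ is infinitesimally polar or orbit-like, then $\F$ is a singular Killing foliation. In particular this holds when $M$ is simply connected and $\codim\overline\F\leq2$.
\item The sheaf $\C_\F$ is smooth outside a closed set contained in strata of codimension at least $8$, and it is smooth everywhere if $\codim\F\leq3$.
\end{enumerate}
\end{corx}

We do not prove the smooth conjecture in full. What remains is to lift the Molino fields of an arbitrary non-closed infinitesimal foliation to linear fields. For orbit spaces of compact groups, the analogous lifting theorem is due to R.~Mendes \cite{mendes}. We show in Proposition~\ref{prop transnormal} that the remaining case would follow from a positive answer to the question, discussed in \cite{wilking}, whether transnormal systems are always smooth foliations.

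Section~\ref{sec background} gathers the facts we use. Section~\ref{sec splitting} separates the Molino sheaf at a point into a smooth part and the Molino algebra of the infinitesimal foliation. Theorem~\ref{A} is proved in Section~\ref{sec horizontal}, the smoothness statements of Theorem~\ref{B} in Section~\ref{sec linear}, and the examples and corollaries in Section~\ref{sec applications}.

\section{Background}\label{sec background}

Manifolds are connected, and $(M,\F,\g)$ is a singular Riemannian foliation with $\g$ complete. We write $L_x$ for the leaf through $x$ and $q=\codim\F$. The \emph{strata} are the components of the unions of leaves of a given dimension. They are embedded submanifolds on which $\F$ is a regular Riemannian foliation. The singular strata have codimension at least two, so the regular locus $M_\reg$ is open, dense and connected \cite[Section~6.2]{molino}.

A vector is \emph{horizontal} if it is orthogonal to the leaf. A function is \emph{basic} if it is constant on leaves. A vector field is \emph{foliated} if its local flow maps leaves to leaves, and $\overline Y$ denotes the class of a foliated field $Y$ modulo leaf-tangent fields. An \emph{infinitesimal foliation} is a singular Riemannian foliation of a Euclidean vector space with the origin as a leaf. It is invariant under dilations, and its leaves lie in spheres about the origin. We call $\F$ \emph{infinitesimally polar} if every $\F_x$ admits a linear subspace meeting all leaves orthogonally, and \emph{orbit-like} if every $\F_x$ is given by the orbits of a compact group of isometries.

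We use the following four facts.

\smallskip\noindent\textbf{(F1) Local model} \cite[Theorem~6.1, Lemma~6.2, Proposition~6.5]{molino}, \cite[Section~2]{closure}.
Put $V=\nu_xL_x$ and let $V^\varepsilon$ be its $\varepsilon$-ball. There is a chart $U\cong P\times V^\varepsilon$, with $P\subset\R^p$ a ball, that agrees with $\exp_x$ on $\{0\}\times V^\varepsilon$ and in which $\F|_U=P\times\F_x$. Here $\F_x$ is an infinitesimal foliation of $V$. We identify $V^\varepsilon$ with $\exp_x(V^\varepsilon)$ and write $\pr\colon U\to V^\varepsilon$ for the projection. The point leaves of $\F_x$ form a subspace $V_0$, and $\F_x$ is the product of the points of $V_0$ with a foliation of $W=V_0^\perp$. The stratum of $x$ is $P\times V_0^\varepsilon$.

\smallskip\noindent\textbf{(F2) Leaf closures.}
The leaf closures form a singular Riemannian foliation $\overline\F$ \cite{closure}, and each lies in one stratum of $\F$ \cite[Lemma~6.4]{molino}. A closure $\overline L$ has a saturated normal tube of constant radius \cite[Proposition~16]{slice}. The foot-point projection $\mathsf p$ of this tube maps leaves of $\F$ to leaves of $\F$ \cite[Sections~2.2 and~4]{closure}.

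\smallskip\noindent\textbf{(F3) Sliding} \cite[Section~4.3]{lt}, \cite[Corollary~15]{slice}.
Let $c\colon[0,1]\to L$ be a piecewise smooth path in a leaf. There is a piecewise smooth family of linear isometries $G_\tau\colon\nu_{c(0)}L\to\nu_{c(\tau)}L$, with $G_0=\mathrm{id}$, such that $\tau\mapsto\exp G_\tau v$ stays in one leaf for every $v$. The construction is local along $c$, so $L$ need not be closed.

\smallskip\noindent\textbf{(F4) The Molino sheaf} \cite[Chapter~5 and Lemma~6.5]{molino}.
Let $\widehat M\to M_\reg$ be the bundle of \emph{transverse frames}, that is, surjections $T_yM\to\R^q$ with kernel $T_y\F$. Holonomy lifts $\F$ to a foliation $\widehat\F$ of $\widehat M$, with leaves $\widehat L_z$. Their closures are embedded submanifolds that partition $\widehat M$, and each lies in a translate of the bundle of orthonormal frames. The Molino sheaf is a locally constant sheaf of transverse Killing fields on $M_\reg$. For a frame $z$ over $y$, natural lifting $s\mapsto\widehat s(z)$ is an isomorphism
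\begin{equation}\label{eq frames}
(\C_\F)_y\cong T_z\overline{\widehat L_z}\,\big/\,T_z\widehat L_z .
\end{equation}
In particular $T_y\overline{L_y}=T_y\F+\{s(y)\mid s\in(\C_\F)_y\}$. Every point of $M$ has arbitrarily small neighborhoods $U$ such that the sheaf is constant on $U\cap M_\reg$. Its sections there form $\C_\F(U)$.

\smallskip
A \emph{representative} of $s\in\C_\F(U)$ is a vector field on $U$ whose class on $U\cap M_\reg$ is $s$. The sheaf is \emph{smooth at $x$} if every germ at $x$ has a smooth foliated representative. The foliation is a \emph{singular Killing foliation} if $\C_\F$ is smooth and globally constant. A globally constant Molino sheaf is Abelian, because its sections commute with all global transverse fields.

If the lift of a local transverse field is tangent to all closures $\overline{\widehat L_z}$, the field is a section of $\C_\F$. Indeed, it is then transverse Killing, and by \eqref{eq frames} it has the same transverse $1$-jet at a point as some section. So $\C_\F$ does not depend on the metric.

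For an infinitesimal foliation $\E$ the Molino sheaf is globally constant. We call the Abelian algebra $\mathfrak a(\E)$ of its sections the \emph{Molino algebra}. Its elements are invariant under dilations, since away from the origin $\E$ is the product of a foliation of the sphere with the points of a half-line. Taking the product of $\E$ with a single leaf, or with a foliation by points, does not change this algebra. We put $\mathfrak a_x=\mathfrak a(\F_x)$. In the chart (F1) every leaf of $\widehat{\F_x}$ lies in a leaf of $\widehat\F$, so the preceding paragraph gives $\mathfrak a_x\subset\C_\F(U)$.

\begin{lemma}\label{lem basic}
\begin{enumerate}[(i)]
\item A locally Lipschitz vector field whose restriction to each stratum is smooth, tangent and foliated has foliated flow. Smooth foliated fields have these three properties.
\item The gradient of a smooth basic function, for any adapted metric, is horizontal and foliated.
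\item Let $\E$ be an infinitesimal foliation of $V$. An isometry that preserves $V_\reg$ and the distribution $T\E|_{V_\reg}$ is foliated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By uniqueness of integral curves, the set of times at which such a curve lies in a given stratum is open. So the flow preserves the strata, and on each it is foliated. Conversely, a foliated flow preserves leaf dimensions.

(ii) Put $e=\nabla f(y)\in\nu_yL_y$. The function $\langle e,v\rangle=\lim_{\lambda\to0}(f(\exp_y\lambda v)-f(y))/\lambda$ is constant on the leaves of $\F_y$. Hence the leaf of $e$ lies both in the sphere of radius $|e|$ and in its tangent hyperplane at $e$, and is a point. By (F1), $e$ is tangent to the stratum. There $\nabla f$ is the gradient of a basic function of a regular Riemannian foliation, which is foliated. Now apply (i).

(iii) Limits of horizontal vectors are horizontal. Conversely, if $n\in\nu_vL_v$ is regular for $\E_v$, then $n$ is horizontal at the regular points $v+tn$, for small $t>0$. Such $n$ are dense in $\nu_vL_v$. So $\nu_vL_v$ is the set of limits of horizontal vectors at regular points, and the isometry preserves $T\E$ everywhere.
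\end{proof}

\section{Splitting the Molino sheaf at a point}\label{sec splitting}

Fix $x\in M$ and a chart as in (F1). Put $L=L_x$, $V^\perp=\nu_x\overline L\subset V$ and $m=\dim\overline L-\dim L$. By (F2), $W\subset V^\perp$. Fields on $V^\varepsilon$ are extended to $U$ independently of the variable in $P$.

The idea of describing the holonomy near $\overline L$ by linear maps comes from \cite{molino,slice,closure}. We combine it with the limiting argument of Cartan's closed subgroup theorem.

\begin{prop}\label{prop splitting}
After shrinking $U$, there are smooth foliated fields $Y_1,\dots,Y_m$ on $U$, and a compact group $\Gamma\subset\mathrm O(V)$ of foliated isometries of $\F_x$ preserving $V^\perp$, with the following properties. Let $\mathfrak h$ be the algebra of transverse classes of the linear fields in $\Lie\Gamma$.
\begin{enumerate}[(i)]
\item The fields $Y_j$ and those in $\Lie\Gamma$ are tangent to all leaf closures of $\F$, and
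\[\C_\F(U)=\operatorname{span}\{\overline{Y_1},\dots,\overline{Y_m}\}\oplus(\mathfrak h+\mathfrak a_x).\]
\item If $y\in V^\perp$ is regular for $\F_x$, the leaf of $(\overline\F)_x$ through $y$ has tangent space $T_y\F_x+(\mathfrak h+\mathfrak a_x)(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: admissible maps.}
Let $N$ be a small neighborhood of $x$ in $\overline L$. Let $\mathcal P$ be the manifold of pairs $u=(t,A)$, where $t\in N$ and $A\colon V\to\nu_tL_t$ is a linear isometry. It is a principal $\mathrm O(V)$-bundle over $N$, and we identify its fiber over $x$ with $\mathrm O(V)$. Define
\[\Psi_u=\pr\circ\exp_t\circ A\colon V^\delta\longrightarrow V^\varepsilon .\]
For $N$ and $\delta$ small, these are open embeddings depending smoothly on $u$. They satisfy $\Psi_A=A$ and $\Psi_{uA}=\Psi_u\circ A$ for $A\in\mathrm O(V)$.

Call $u$ \emph{admissible} if $\Psi_u(v)\in\overline{L_v}$ and $d\Psi_u(T_v\F_x)=T_{\Psi_u(v)}\F_x$ for all $v$, and $\widehat\Psi_u(z)\in\overline{\widehat L_z}$ for all transverse frames $z$ over $V^\delta$. The admissible pairs form a closed set $\mathcal Z$, because $T\F$ is continuous along each leaf closure. The set $\Gamma=\mathcal Z\cap\mathrm O(V)$ is a closed subsemigroup of a compact group, hence a compact group, and $\mathcal Z\Gamma=\mathcal Z$. Its elements preserve the submanifold $T=\overline L\cap V^\delta$, so they preserve $T_0T$ and its orthogonal complement $V^\perp$.

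Let $c$ be a path in $L$ from $x$ to $t\in N$, let $G_\tau$ be as in (F3), and put $u=(t,G_1)$. Then $\Psi_u(v)\in L_v$ for all $v$, so $\Psi_u$ is foliated. At a regular point $v$, it induces the holonomy along the path $\tau\mapsto\exp G_\tau v$, followed by a path in the direction of $P$. Thus $u\in\mathcal Z$. Since $L\cap N$ is dense in $N$ and $\mathcal P\to N$ is proper, $\mathcal Z$ projects onto $N$.

\emph{Step 2: smooth sections.}
Trivialize $\mathcal P\cong N\times\mathrm O(V)$ equivariantly, by the identity over $x$, and choose coordinates on $N$ centered at $x$. For $\xi\in T_{(x,1)}\mathcal P$, the derivative $Y_\xi=\partial_\xi\Psi$ is a smooth field on $V^\delta$. Suppose that
\begin{equation}\label{eq cone}
\xi=\lim (t_i,\eta_i)/r_i,\qquad (t_i,\exp\eta_i)\in\mathcal Z,\quad r_i\to0^+ .
\end{equation}
Admissible maps preserve three kinds of submanifolds: the leaf closures; for each stratum, the set of its leaf tangent spaces in the Grassmannian bundle; and the closures $\overline{\widehat L_z}$, in the bundle of surjections $T_vV\to\R^q$. So $Y_\xi$ and its natural lifts are tangent to these submanifolds. By Lemma~\ref{lem basic}(i) and Section~\ref{sec background}, $Y_\xi$ is foliated and represents a section of $\C_\F$. This applies in particular to $\xi\in\Lie\Gamma$, so $\mathfrak h\subset\C_\F(U)$.

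Given a unit vector $v\in T_0T$, take $t_i\to x$ with $t_i/|t_i|\to v$. Choose $(t_i,A_i)\in\mathcal Z$, with $A_i$ closest to $1$ in the coset $A_i\Gamma$ for a bi-invariant metric. All accumulation points of $(A_i)$ lie in $\Gamma$, so $A_i\to1$. Thus $A_i=\exp\eta_i$ with $\eta_i\to0$ and $\eta_i\perp\Lie\Gamma$. With $r_i=|t_i|+|\eta_i|$, a subsequence in \eqref{eq cone} converges to some $\xi=(\lambda v,\eta)\neq0$, where $\eta\perp\Lie\Gamma$.

If $\lambda=0$, then $Y_\xi$ is the linear field $\eta$. By the tangency just proved, its flow is admissible. So $\eta\in\Lie\Gamma$ and $\xi=0$, a contradiction. Hence $Y_\xi(0)=\lambda v\neq0$. In this way we obtain $Y_1,\dots,Y_m$ whose values at $0$ form a basis of $T_0T$.

\emph{Step 3: a fiber of a lifted leaf closure.}
Shrinking $\delta$, consider $\pi=\pr\circ\mathsf p$ on $V^\delta$, with values in $\overline L\cap V^\varepsilon$. By (F2) it is constant on the leaves of $\F_x$, and it is the identity on $T$. So we may assume that the vectors $d\pi(Y_j)$ form a basis at every point. The normal exponential map of the plaque of $x$ is injective on short vectors. Therefore $\pi(v)=0$ if and only if $\mathsf p(v)=x$, that is, $v\in V^\perp$.

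Fix a regular point $y\in V^\perp\cap V^\delta$ and a frame $z$ over it. Let $Z$ be the part of $\overline{\widehat L_z}$ over $V^\delta$. By \eqref{eq frames},
\[\dim Z=\dim\F_x+\dim\C_\F(U).\]
The lifts of the $Y_j$ are tangent to $Z$, so $\pi$ induces a submersion on $Z$. Its fiber $Z_0$ over $0$ has dimension $\dim Z-m$. Let $Z_x$ be the closure of the leaf of $\widehat{\F_x}$ through $z$; it is a compact manifold. We claim that
\begin{equation}\label{eq fiber}
Z_0\subset\{\widehat A z''\mid A\in\Gamma,\ z''\in Z_x\}.
\end{equation}

Let $z'\in Z_0$, and write $z'=\lim z_i$ with $z_i\in\widehat L_z\cap Z$. The frame $z_i$ is obtained from $z$ by holonomy along a leafwise path $\gamma_i$. This path stays at distance $|y|$ from $\overline L$. Hence $c_i=\mathsf p\circ\gamma_i$ is a path in $L$ starting at $x$, and $c_i(1)\to x$. Slide along $c_i$ and write
\[\gamma_i(\tau)=\exp G_\tau w(\tau),\qquad w(\tau)\in V,\quad|w(\tau)|=|y| .\]
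By (F3), the square $(\sigma,\tau)\mapsto\exp G_\sigma w(\tau)$ lies in one leaf of $\F$. So $w$ is a path in a leaf of $\F_x$, and $\gamma_i$ is leafwise homotopic to $w$ followed by $\sigma\mapsto\exp G_\sigma w(1)$. It follows that $z_i=\widehat\Psi_{u_i}(z_i'')$, where $u_i=(c_i(1),G_1)\in\mathcal Z$ and $z''_i\in Z_x$. Along a subsequence, $u_i\to A\in\Gamma$ and $z_i''\to z''\in Z_x$. This proves \eqref{eq fiber}.

\emph{Step 4: counting dimensions.}
By \eqref{eq frames} for $\F_x$, the map $(A,z'')\mapsto\widehat Az''$ has rank at most $\dim\F_x+\dim(\mathfrak h+\mathfrak a_x)$. Compose it with a local smooth retraction onto $Z_0$. By \eqref{eq fiber} and Sard's theorem, $\dim Z_0$ is at most this rank. Therefore
\[\dim\C_\F(U)\leq m+\dim(\mathfrak h+\mathfrak a_x).\]
At $y$, the fields in $\mathfrak h+\mathfrak a_x$ are tangent to $V^\perp=\ker d\pi_y$, while the vectors $d\pi_y(Y_j)$ are independent. So the sum in (i) is direct, and by the inequality it is all of $\C_\F(U)$.

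For (ii), we may rescale so that $y\in V^\delta$. The tangent space in question is $T_y\overline{L_y}\cap V^\perp$, which is computed by (F4), (i) and the last observation.
\end{proof}

By (i), a foliation with zero Molino sheaf has only closed leaves. The converse follows from (F4). Applied to $\F_x$, this shows that \emph{$\F_x$ is closed if and only if $\mathfrak a_x=0$}.

\section{Horizontal representatives}\label{sec horizontal}

The orthogonal projection onto the horizontal spaces is discontinuous at singular points. We control it on Molino fields by rescaling towards a stratum, as is done for curvature in \cite{lt}. Rescaling changes the metric, so the estimate must be proved for families. A family of tensors near a point is \emph{bounded} if, in a chart, the derivatives of each order are uniformly bounded.

\begin{lemma}\label{lem estimate}
Let $\F$ be complete, let $O$ be a neighborhood of $x$, and let $s\in\C_\F(O)$. Let $\g_a$ be metrics on $O$ adapted to $\F|_O$, and let $Y_a$ be smooth foliated fields on $O$. Suppose that the families $\g_a$, $\g_a^{-1}$ and $Y_a$ are bounded. Let $X_a$ be the $\g_a$-horizontal representative of $s+\overline{Y_a}$ on $O\cap M_\reg$. Then $X_a$ and its first derivatives are bounded at the regular points of some neighborhood of $x$, uniformly in $a$.
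\end{lemma}

\begin{proof}
We use induction on $\dim\F-\dim L_x$, over all complete foliations. The regular case is clear.

At a singular point, the chart (F1) identifies $\F$ with an open part of the complete foliation $\F'=\R^p\times\F_x$ of $\R^p\times V_0\times W$. The stratum of $x$ becomes $\Sigma=\R^p\times V_0$. By Proposition~\ref{prop splitting}, we may absorb a smooth summand of $s$ into $Y_a$ and assume that $s\in\mathfrak a_x$. Then $s$ is a global Molino field of $\F'$. It is invariant under dilations and under translations along $\Sigma$.

Let $t_1,\dots,t_l$ be linear coordinates on $V_0$. They are basic, so their $\g_a$-gradients are horizontal and foliated by Lemma~\ref{lem basic}(ii). The functions $Y_at_i$ and $\g_a(\nabla t_i,\nabla t_j)$ are basic, and the latter form a uniformly positive definite matrix. Hence there are unique basic functions $c_{a,j}$ such that
\[H_a=\sum_jc_{a,j}\nabla t_j\qquad\text{satisfies}\qquad H_at_i=Y_at_i\quad\text{for all }i.\]
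The fields $H_a$ are smooth, horizontal and foliated, and form a bounded family.

Let $R_a$ be the $W$-component of $Y_a-H_a$. The $V_0$-component of this difference is zero, and its $\R^p$-component is tangent to the leaves. So $R_a$ is foliated and has the same class as $Y_a-H_a$. Being tangent both to $W$ and to the stratum, $R_a$ vanishes along $\Sigma$. We have
\[X_a=H_a+X_a',\]
where $X'_a$ is the horizontal representative of $s+\overline{R_a}$.

For small $b\in\Sigma$ and small $\lambda>0$, the map $\zeta\mapsto b+\lambda\zeta$ is foliated and preserves $s$. On the ball $|\zeta|<2$ put
\[\g_{a,b,\lambda}(\zeta)=\g_a(b+\lambda\zeta),\qquad R_{a,b,\lambda}(\zeta)=\lambda^{-1}R_a(b+\lambda\zeta).\]
These are adapted metrics and foliated fields for $\F'$. They satisfy the boundedness hypotheses, the fields because $R_a(b)=0$. The corresponding horizontal representative of $s+\overline{R_{a,b,\lambda}}$ is $\lambda^{-1}X'_a(b+\lambda\zeta)$.

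Every unit vector $w\in W$ lies on a leaf of $\F'$ of dimension greater than $p$. So the induction hypothesis applies at $w$. By compactness of the unit sphere, there is a constant $C$ such that
\begin{equation}\label{eq estimate}
|X'_a(b+\lambda w)|\leq C\lambda,\qquad |DX_a'(b+\lambda w)|\leq C
\end{equation}
for all $a,b,\lambda$ and all regular unit vectors $w$. Every regular point near $x$ has the form $b+\lambda w$.
\end{proof}

\begin{thm}\label{thm lipschitz}
Every local section $s$ of $\C_\F$ has a unique continuous horizontal representative $X_s$. It is locally Lipschitz, and its restriction to each stratum is a smooth transverse Killing field tangent to the leaf closures. Its local flow is foliated and preserves every leaf closure.
\end{thm}

\begin{proof}
On the regular locus $X_s$ is determined by $s$, which gives uniqueness. By Lemma~\ref{lem estimate}, its derivative is locally bounded. In a chart, almost every segment issuing from a regular point avoids the singular strata, since they have codimension at least two. So $X_s$ is locally Lipschitz on the regular locus and extends to a locally Lipschitz field. The extension is orthogonal to every smooth leaf-tangent field, hence horizontal.

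Near a point $x$, write $s=\overline Y+s'$, where $s'\in\mathfrak a_x$ and $Y$ is a combination of the smooth fields of Proposition~\ref{prop splitting}(i). By \eqref{eq estimate}, along the stratum $\Sigma$ of $x$ the field $X_s$ equals the smooth foliated field $H$ built from $Y$ in the proof of the lemma. Along $\Sigma$, the difference $H-Y$ is tangent to the leaves. Thus $X_s|_\Sigma$ is smooth, foliated and tangent to the leaf closures. Lemma~\ref{lem basic}(i) gives the assertions about the flow.

Finally, $Y$ is transverse Killing on the regular locus, so there
\[Y\,\g(\nabla t_i,\nabla t_j)=\g(\nabla(Yt_i),\nabla t_j)+\g(\nabla t_i,\nabla(Yt_j)).\]
By continuity this holds on $\Sigma$. There the gradients are tangent to $\Sigma$ and the $t_i$ are transverse coordinates, so it is the transverse Killing equation.
\end{proof}

The last paragraph applies to any smooth foliated representative of a Molino section. Such a representative is therefore transverse Killing on every stratum, and our notion of smoothness agrees with that of \cite{source}.

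\begin{thm}\label{thm optimal}
If $0\neq s\in\mathfrak a_x$, then $X_s$ is not differentiable at $x$. In particular, if all horizontal Molino fields are differentiable at $x$, then $\F_x$ is closed.
\end{thm}

\begin{proof}
Work in the chart (F1), where $X_s(0)=0$ by \eqref{eq estimate}. At a regular point $\zeta$, the vector $\lambda^{-1}X_s(\lambda\zeta)$ is the horizontal representative of $s$ for the metric $\g(\lambda\zeta)$. As $\lambda\to0$, it converges to the horizontal representative for the constant metric $\g_x$. If $X_s$ is differentiable at $x$, the Euclidean horizontal representative of $s$ on $V$ is therefore a linear field $B$. It is tangent to the spheres, hence skew-symmetric.

Since $B$ is horizontal and foliated on $V_\reg$, its dual one-form is basic there. So is the differential $2\langle B\,\cdot,\cdot\rangle$ of this form. Thus $B$ annihilates the tangent spaces of regular leaves, and the map $v\mapsto Bv$ is constant on their closures. But $Bv$ is tangent to the closure of the leaf of $v$, so $B^2v=0$. Hence $B=0$ and $s=0$.
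\end{proof}

\begin{example}
Differentiability can also fail when all $\F_x$ are closed. Foliate $\mathbb C^2\times\R$ by the products of $\R$ with the orbits of scalar multiplication by $\mathbb S^1$. Divide by $(z_1,z_2,t)\mapsto(e^{i\theta}z_1,e^{-i\theta}z_2,t+1)$, with $\theta/\pi$ irrational. The Molino sheaf is spanned by the class of $(iz_1,-iz_2)$, whose horizontal representative is
\[(iz_1,-iz_2)-\frac{|z_1|^2-|z_2|^2}{|z_1|^2+|z_2|^2}\,(iz_1,iz_2).\]
This field is homogeneous of degree one and not linear.
\end{example}

\section{Linear representatives and the strong Molino conjecture}\label{sec linear}

By Proposition~\ref{prop splitting}, $\C_\F$ is smooth at $x$ as soon as every element of $\mathfrak a_x$ has a linear foliated representative. We find such representatives by Hodge theory on the leaf closures.

The first lemma is due to Gromoll and Walschap for regular foliations \cite[Theorem~4.1.1]{gw}, and to Alexandrino and Radeschi for closed singular ones \cite[Proposition~3.1]{isometries}. We need it for non-closed leaves, so we include a proof along the same lines.

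\begin{lemma}\label{lem curvature}
Let $\E$ be an infinitesimal foliation, and let $\xi$ be a horizontal foliated field along a regular plaque $Q$. The eigenvalues of the shape operator $S_\xi$ are constant along $Q$.
\end{lemma}

\begin{proof}
Write $S=S_\xi$, and let $Cv$ be the normal component of $\partial_v\xi$, for $v$ tangent to $Q$. The map $\eta_t(y)=y+t\xi(y)$ has differential $(1-tS,\,tC)$. By equifocality \cite[Theorem~1.5]{at}, its rank is constant along $Q$ for each $t$. So the parameters $t_i\in\R$ where the rank drops, and the coranks $m_i$, do not depend on $y$.

The kernel at $t_i$ is $\ker(1-t_iS)\cap\ker C$. The sum of these kernels is $S$-invariant and annihilated by $C$. Hence
\[D(t):=\det\big((1-tS)^2+t^2C^*C\big)=D_0(t)\prod_i(1-t/t_i)^{2m_i},\]
where $D_0$ has no real zeros.

The normal exponential map of $Q$ has Jacobian $\det(1-tS)$ at $t\xi(y)$. For small $t$, this is the product of the Jacobian $\sqrt{D(t)}$ along the leaves with the Jacobian of the exponential map of the local quotient. The second factor does not depend on $y$. So the rational function $\det(1-tS)^2/D(t)$ does not depend on $y$, and neither does $\det(1-tS)^2/D_0(t)$. The real zeros of the latter determine $\det(1-tS)$, since all zeros of this polynomial are real.
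\end{proof}

For a closed infinitesimal foliation $\G$ of $V$, let $K(\G)$ be the identity component of the compact group of linear isometries that preserve every leaf of $\G$.

\begin{definition}\label{def enough}
A closed infinitesimal foliation $\G$ \emph{has enough isometries} if, for all $v$ in an open dense subset of $V$, the orbit map $k\mapsto kv$ from $K(\G)$ to the leaf of $v$ is surjective on $H_1(\,\cdot\,;\R)$.
\end{definition}

\begin{prop}\label{prop rigidity}
Let $\E$ be an infinitesimal foliation of $V$, with regular locus $V_\reg$. Let $\mathfrak h$ be the algebra of transverse classes of a Lie algebra of foliated linear Killing fields, and suppose that $\mathfrak b=\mathfrak h+\mathfrak a(\E)$ is Abelian. Let $\G$ be a closed infinitesimal foliation that saturates $V_\reg$ and satisfies $T_v\G=T_v\E+\mathfrak b(v)$ for all $v\in V_\reg$. Then:
\begin{enumerate}[(i)]
\item Every $B\in\Lie K(\G)$ is foliated for $\E$, and its class lies in $\mathfrak b$.
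\item If $\G$ has enough isometries, every element of $\mathfrak b$ arises in this way.
\end{enumerate}
In particular, this applies to $\mathfrak h=0$ and $\G=\overline\E$.
\end{prop}

\begin{proof}
Horizontality refers to $\E$ throughout. We start with an observation. On an open subset of $V_\reg$, let $X_1,\dots,X_r$ be pointwise independent horizontal representatives of elements of $\mathfrak b$. Consider a field
\[Y=\sum_ju_jX_j+(\text{a field tangent to }\E)\]
such that $\langle\partial_nY,n\rangle=0$ for all horizontal $n$. Suppose that each $du_j$ vanishes on $T\E$ and on all $X_i$. \emph{Then the $u_j$ are locally constant.} Indeed, the $X_j$ and the leaf-tangent fields satisfy the same equation as $Y$, so $\sum_jdu_j(n)\langle X_j,n\rangle=0$. Polarizing this in $n$ and $X_i$ gives $\sum_jdu_j(n)\langle X_j,X_i\rangle=0$, and hence $du_j(n)=0$.

Apply this first near a point where $\dim\mathfrak b(v)$ is maximal, taking $X_1,\dots,X_r$ to give a basis of $\mathfrak b(v)$ and $Y$ to represent any other element of $\mathfrak b$. The hypothesis on the $du_j$ holds because $\mathfrak b$ is Abelian. So the class of $Y$ is a constant combination of the classes of the $X_j$ on an open set. As these are transverse Killing fields, the same holds on the connected set $V_\reg$. Thus $r=\dim\mathfrak b$.

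Now let $X_1,\dots,X_r$ be the horizontal representatives of a basis of $\mathfrak b$. They are pointwise independent on the intersection $V^\circ$ of $V_\reg$ with the regular locus of $\G$. This set is open, dense, connected and saturated by $\G$.

Let $Z\subset V^\circ$ be a leaf of $\G$. Define one-forms $\alpha_j$ on $Z$ by
\[\alpha_j|_{T\E}=0,\qquad\alpha_j(X_i)=\delta_{ij}.\]
We claim that they are harmonic. They are closed, because all brackets of the $X_i$ and of leaf-tangent fields are tangent to $\E$. The functions $\langle X_i,X_j\rangle$ are constant on $Z$, because the $X_i$ are commuting transverse Killing fields. So the field dual to $\alpha_j$ is a constant combination of the $X_i$, and it suffices to show that $\operatorname{div}_ZX_i=0$.

The transverse Killing equation gives $\operatorname{div}_ZX_i=-\tr S_{X_i}$, where $S$ is the shape operator of the leaves of $\E$. By Lemma~\ref{lem curvature}, this function is constant on those leaves, and hence on their closures. It is also invariant under the isometric flows that define $\mathfrak h$, since they preserve $\E$ and $X_i$. So it is constant on $Z$. Its integral over the compact manifold $Z$ is zero, which proves the claim.

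Let $B\in\Lie K(\G)$. The flow of $B$ acts on $Z$ by isometries homotopic to the identity, so it fixes every harmonic form. Therefore $d(\alpha_j(B))=\mathcal L_B\alpha_j=0$ on $Z$. Thus on $V^\circ$ we have
\[B=\sum_ju_jX_j+(\text{a field tangent to }\E),\]
where the smooth functions $u_j=\alpha_j(B)$ are constant on the leaves of $\G$. By the initial observation, they are constant on $V^\circ$. So $B$ represents an element of $\mathfrak b$ on $V^\circ$, and by continuity on $V_\reg$. Its flow preserves $V_\reg$, so it is foliated by Lemma~\ref{lem basic}(iii). This proves (i).

Suppose that the resulting linear map $\Lie K(\G)\to\mathfrak b$ is not onto. Then there are constants $c_j$, not all zero, such that $\alpha=\sum c_j\alpha_j$ vanishes on all orbits of $K(\G)$ in $V^\circ$. On each leaf $Z\subset V^\circ$, the form $\alpha$ is closed and nowhere zero, so it is not exact. Thus no orbit map into $Z$ is surjective on $H_1(\,\cdot\,;\R)$, and $\G$ does not have enough isometries.
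\end{proof}

\begin{thm}\label{thm smooth}
The sheaf $\C_\F$ is smooth at $x$ if $\F_x$ is closed, if $\overline{\F_x}$ has enough isometries, or if $\C_\F$ is Abelian and $(\overline\F)_x$ has enough isometries.
\end{thm}

\begin{proof}
By Proposition~\ref{prop splitting}(i), it suffices to represent $\mathfrak a_x$ by linear foliated fields. In the first case $\mathfrak a_x=0$. In the second, apply Proposition~\ref{prop rigidity} to $\E=\F_x$ and $\G=\overline{\F_x}$.

In the third case, put $\E=\F_x|_{V^\perp}$ and $\G=(\overline\F)_x$. Since $W\subset V^\perp$, the foliation $\F_x$ is the product of $\E$ with a foliation by points, and $\mathfrak a(\E)=\mathfrak a_x$. The algebra $\mathfrak h+\mathfrak a_x$ of Proposition~\ref{prop splitting} lies in $\C_\F(U)$, so its restriction to $V^\perp$ is Abelian. By (F2) and Proposition~\ref{prop splitting}(ii), the hypotheses of Proposition~\ref{prop rigidity} hold. So every element of $\mathfrak a_x$ has a linear foliated representative on $V^\perp$. Extend it by zero on the orthogonal complement.
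\end{proof}

\section{Applications}\label{sec applications}

We recall Radeschi's construction \cite{clifford}. A \emph{Clifford system} on $\R^{2l}$ consists of symmetric matrices $P_0,\dots,P_m$ with $P_iP_j+P_jP_i=2\delta_{ij}$. Assume that $l>m+1$ or $l=m\geq2$, and put
\[\pi_C(v)=(\langle P_0v,v\rangle,\dots,\langle P_mv,v\rangle).\]
For an infinitesimal foliation $\G_0$ of $\R^{m+1}$, the intersections of the spheres about the origin with the preimages of the leaves of $\G_0$ form an infinitesimal foliation $\G_0\circ\F_C$, the \emph{Clifford composition}. When $\G_0$ is the foliation by points we obtain the Clifford foliation $\F_C$. The group $\mathrm{Spin}(m+1)$ acts on $\R^{2l}$ by isometries, and $\pi_C$ is equivariant.

\begin{prop}\label{prop classes}
Closed infinitesimal foliations that are homogeneous or polar have enough isometries. The property is preserved by products and by Clifford compositions.
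\end{prop}

\begin{proof}
The property is trivial when the generic leaf has $b_1=0$. If $\G$ is homogeneous, the orbit map is a fiber bundle with compact fiber, so it is surjective on $H_1(\,\cdot\,;\R)$. The assertion on products follows from the K\"unneth formula.

A polar infinitesimal foliation is the product of a foliation by points with irreducible isoparametric foliations \cite{terng}. A factor of codimension one consists of concentric spheres. A factor of codimension at least three is homogeneous \cite{thorbergsson}. A factor of codimension two is the cone over a family of isoparametric hypersurfaces of a sphere. If all multiplicities exceed one, these hypersurfaces have $b_1=0$ \cite{muenzner}. Otherwise they are homogeneous, by the theorems of Cartan, Takagi \cite{takagi} and Dorfmeister--Neher \cite{dn}; see \cite[Chapter~3]{cecilryan}.

Next we consider $\F_C$, using \cite[Theorem~A and Section~2]{clifford}. Its generic leaf $F$ is $\mathbb S^{m-1}$ if $l=m$, and an $\mathbb S^{l-m-1}$-bundle over $\mathbb S^{l-1}$ otherwise. So $b_1(F)=0$ unless $l=m=2$ or $l=m+2$. By the dimensions of Clifford modules, this leaves the cases $m\leq2$, where $\F_C$ is homogeneous, and $(m,l)=(6,8)$. In the last case the system extends to $P_0,\dots,P_8$, which defines the Hopf map $\mathbb S^{15}\to\mathbb S^8$. Then $F$ is an $\mathbb S^7$-bundle over a circle. The group $\exp(\theta P_7P_8)$ preserves the leaves of $\F_C$ and rotates that circle. So $\F_C$ always has enough isometries.

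Finally, a generic leaf $Z$ of $\G=\G_0\circ\F_C$ fibers over a generic leaf $Z_0$ of $\G_0$, with connected fiber $F$. Hence
\[H_1(F;\R)\longrightarrow H_1(Z;\R)\longrightarrow H_1(Z_0;\R)\longrightarrow0\]
is exact. The first term is spanned by loops in $K(\F_C)\subset K(\G)$. The third is spanned by loops in $K(\G_0)$, by hypothesis. Traversed twice, these lift to loops in $\mathrm{Spin}(m+1)$, which act as loops in $K(\G)$. So $\G$ has enough isometries.
\end{proof}

\begin{cor}\label{cor global}
If $\C_\F$ is Abelian and $\overline\F$ is infinitesimally polar or orbit-like, then $\C_\F$ is smooth. In particular, if $M$ is simply connected and $\overline\F$ is infinitesimally polar or orbit-like, for instance of codimension at most two, then $\F$ is a singular Killing foliation.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm smooth} and Proposition~\ref{prop classes} at each point. On a simply connected manifold, $\C_\F$ is globally constant and hence Abelian. Infinitesimal foliations of codimension at most two are polar \cite{lt}.
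\end{proof}

\begin{cor}\label{cor low}
If $\codim\F\leq3$, then $\C_\F$ is smooth. In general, it is smooth outside a closed set contained in strata of codimension at least $8$.
\end{cor}

\begin{proof}
Smoothness at a point is an open condition, since the sheaf is locally constant. Suppose that it fails at $x$, and put $\E=\F_x|_W$. By Theorem~\ref{thm smooth} and Proposition~\ref{prop classes}, $\E$ is not closed, and $\overline\E$ is neither polar nor homogeneous. Hence
\[\codim\F\geq\codim\E>\codim\overline\E\geq3 .\]
Singular Riemannian foliations of spheres of dimension at most three, that is, with leaves of dimension at most three, are homogeneous \cite{lowdim}, and so are their closures. Thus $\dim\E\geq4$. The stratum of $x$ therefore has codimension $\dim W=\dim\E+\codim\E\geq8$.
\end{proof}

We end by relating the remaining case to another problem. A \emph{transnormal system} is a partition into complete connected immersed submanifolds such that a geodesic normal to one of them is normal to all those it meets. It is not required to be spanned by smooth vector fields.

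\begin{prop}\label{prop transnormal}
If every transnormal system of a Euclidean space is a singular Riemannian foliation, then the strong Molino conjecture holds.
\end{prop}

\begin{proof}
Let $\E$ be an infinitesimal foliation of $V$, and let $s\in\mathfrak a(\E)$. By Theorem~\ref{thm lipschitz}, $X=X_s$ has a foliated flow $\varphi_t$. It preserves the compact leaf closures, so it is complete. Partition $V\times\R$ into the sets
\[\{(\varphi_t(v),t)\mid v\in L,\ t\in\R\},\qquad L\in\E .\]
Each is a leaf of a smooth regular foliation of $\overline L\times\R$, hence a complete immersed submanifold. Its normal vectors at $(v,t)$ are the vectors $(n,-\langle X(v),n\rangle)$, with $n$ horizontal for $\E$.

The function $\langle X,n\rangle$ is constant along a horizontal line with direction $n$. For lines through regular points, this follows from the Killing equation and continuity, because their singular points are isolated \cite[Corollary~2.7]{at}. All other horizontal lines are limits of these, by the proof of Lemma~\ref{lem basic}(iii). So the partition is a transnormal system.

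By hypothesis, there is a smooth field tangent to this system whose $\R$-component equals $1$ near the origin. Its $V$-component at $t=0$ is a smooth field $Y$, with $Y(0)=0$ and $Y(v)-X(v)\in T_v\E$. Since $X$ and $\E$ are invariant under dilations, the linear field $B=dY_0$ also satisfies $Bv-X(v)\in T_v\E$. Thus $B\in\Lie K(\overline\E)$ represents $s$, and it is foliated by Proposition~\ref{prop rigidity}(i). Now apply Proposition~\ref{prop splitting}.
\end{proof}

\end{document}
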